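# Onset Time and Height Ceiling of Heaps in Vertically Shaken Granular Layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The onset, growth and saturation of heaps in the Goh–Jacobs model of a shaken granular layer have so far been described by fits to simulations. We prove results on all three stages for the model with one hop per shake. For thick layers in a box of side $L$ we find the exact growth factor $\lambda_*$ per shake. If $\lambda_*>1$, heaping begins after $\ln L/\ln\lambda_*+O(1)$ shakes, and the early growth is exponential. If $\lambda_*<1$, the waiting time is exponential in the number of grains. The last instability ends at the shaking intensity $\gamma_c\simeq1.64\,\gamma_0\sqrt L$, where $\gamma_0$ is the depinning intensity, so $\gamma_c$ is set by the box. For any depth and box size, the mean heaplet volume after $k$ shakes is $O(\gamma^{3/2}+\gamma^{6/5}k^{12/5})$, and it remains $O(\gamma^6)$ for exponentially long times. Heights are bounded for all time, uniformly in $L$. The fitted growth exponent therefore describes a transient, and a large system cannot collect its grains in one conical heap.

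## I. INTRODUCTION

This paper concerns the heaps that appear when a layer of grains on a plate is driven vertically. Two kinds of driving should be kept apart. Under continuous vibration the layer never rests, and it forms standing waves and oscillons, for which there is an extensive theory [1]. Under separate taps or shakes it settles each time, and the static surface develops ripples and heaplets [2]. We deal with the second kind.

Goh and Jacobs modelled tapped [3] and shaken [4] layers by letting grains hop over a range that falls with the local depth, and then avalanche to the angle of repose. Their simulations of shaken layers show three stages. The heaplet volume $V$ is nearly constant for $k_0$ shakes. It then grows roughly as $k^z$, with $z\simeq0.348\gamma-0.644$ at shaking intensity $\gamma$. Finally it saturates, at a value expected to increase with the system size; for tapped layers they argued that this value is proportional to $L^2$. Above $\gamma_c\simeq14$ the onset time becomes unpredictable. To our knowledge none of these observations has been derived from the model.

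Several related problems are better understood. Aggregation caused by a mobility that falls with density has a known linear instability in diffusive models [5,6]. Logarithmic escape from an unstable state has been proved for spin systems with Kac interactions [7]. Coarsening laws are known for Faraday heaps under continuous vibration [8]. These results do not cover the present model, in which every grain makes a long jump at the same moment and avalanches act on the shot noise after every shake.

The paper is arranged as follows. Section II defines the model and Sec. III gives estimates for one shake. In Sec. IV we first prove a height ceiling and a bound on growth, which hold at any depth. We then derive the dispersion relation of a thick layer, locate $\gamma_c$, and determine the onset time on both sides of it. We also show that intensities above a multiple of $\sqrt L$ suppress heaping in thin layers. Lastly we return to the exponent $z$. No simulation is used.

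## II. MODEL

Lengths are measured in lattice spacings. The layer is a set of heights $n_i\ge0$ on a periodic $L\times L$ lattice. We write $\langle\cdot\rangle$ for the site average, $\|u\|_p=\langle|u|^p\rangle^{1/p}$ and $\|u\|=\|u\|_2$. For functions on edges, such as the differences $\nabla u$, norms are defined with $L^{-2}\sum_e$. The mean depth $\bar n$ is conserved, and $N=\bar nL^2$ is the number of grains.

As in Ref. [4], the restitution coefficient is $\alpha(n)=n_0^2/(n^2+n_1^2)$ and the hopping range is

$$R(n)=\xi\gamma^2\alpha(n)^2=\frac{\Gamma}{(n^2+n_1^2)^2},\qquad \Gamma=\xi n_0^4\gamma^2. \tag{1}$$

We put $R_0=R(0)$ and assume $\Gamma\ge1$. The depinning intensity $\gamma_0$ is the one at which $R(\bar n)=1$, so that $R(\bar n)=(\gamma/\gamma_0)^2$. A shake has three steps.

1. Each column is cut into parcels of unit mass and at most one smaller remainder.
2. All parcels hop at once and independently. A parcel from site $i$ takes a uniform direction and a distance uniform on $[0,R(n_i)]$. Both components of its displacement are rounded towards zero. We call the resulting profile $n'$.
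3. The layer relaxes, until $\tau=\infty$, according to

$$\frac{dn_i}{d\tau}=\sum_{j\sim i}f(n_j-n_i),\qquad f(d)=\eta(\beta d^2-1)_+\,d. \tag{2}$$

A profile is *stable* if neighbouring heights differ by at most $s=\beta^{-1/2}$. The heaplet volume is

$$V=l^3,\qquad l=\langle n^2\rangle/\bar n. \tag{3}$$

Reference [4] does not specify the rounding or the discretisation of the avalanche current. Our rounding reproduces its depinning condition. We also make one simplification: only the first rebound moves grains, with the range used in the depinning calculation of Ref. [4]. Later rebounds, and the velocity coupling that acts between them, are omitted. Their ranges carry a further factor $\alpha^2$, which at the depths of Secs. IV C and IV D puts them far below one spacing.

Constants $c,C>0$ may change from line to line and never depend on $L$ or $k$. The symbols $O_P$ and $o_P$ denote bounds in probability as $L\to\infty$.

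## III. A SINGLE SHAKE

### A. Relaxation

Let $d_e$ be the height difference across edge $e$. The mass transported during relaxation, per site, is

$$T=L^{-2}\sum_e\int_0^\infty|f(d_e)|\,d\tau .$$

The first lemma collects properties that are standard for monotone sandpile flows [9].

**Lemma 1.** *The solution of Eq. (2) starting from $n$ tends to a stable profile $Sn$. For convex $\Phi$ and any $\tilde n$ and $\psi$,*

$$\langle\Phi(Sn-S\tilde n)\rangle\le\langle\Phi(n-\tilde n)\rangle, \tag{4}$$

$$T\le\frac{\|n-\bar n\|^2}{2s},\qquad |\langle(Sn-n)\psi\rangle|\le T\|\nabla\psi\|_\infty. \tag{5}$$

*Proof.* The dissipation $Q=L^{-2}\sum_ef(d_e)d_e$ obeys $\frac{d}{d\tau}\|n-\bar n\|^2=-2Q$ and $Q\ge sL^{-2}\sum_e|f(d_e)|$. This bounds $T$, so the limit exists. Since $Q$ is integrable, the limit is stable. Summation by parts gives the second part of Eq. (5). For smooth $\Phi$,

$$\frac{d}{d\tau}\sum_i\Phi(n_i-\tilde n_i)=-\sum_e[f(d_e)-f(\tilde d_e)]\,\nabla_e\Phi'(n-\tilde n)\le0,$$

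because both factors have the sign of $d_e-\tilde d_e$. General $\Phi$ follows by approximation. ∎

Thus $S$ fixes stable profiles and is non-expansive in each norm $\|\cdot\|_p$. It raises neither the maximum height nor any convex average of the heights.

### B. Hopping

Before rounding, a displacement $y$ has density $1/(2\pi R|y|)$ on $|y|\le R$. The probability $P_R(z)$ of a lattice displacement $z\in\mathbb Z^2$ therefore vanishes for $|z|>R$, and

$$P_R(z)\le\frac{C}{R(1+|z|)}. \tag{6}$$

Summing over periodic images, a parcel from $i$ lands at $j$ with probability

$$\pi_i(j)\le\frac{C}{R(n_i)(1+|i-j|)}+\frac C{L^2}. \tag{7}$$

Parcels are independent and have mass at most one. Hence the mass $g$ that any given collection of them deposits on a site satisfies

$$\mathbb E\,e^{g}\le e^{2\mathbb Eg}. \tag{8}$$

Given $n$, we split the profile after hopping into its mean and its noise:

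$$v=n'-\bar n=b+\zeta,\qquad b=\mathbb En'-\bar n .$$

Let $\hat u(q)=\langle u_je^{-iq\cdot j}\rangle$ and $\|\zeta\|_{-1}=\sup_\psi\langle\zeta\psi\rangle/\|\nabla\psi\|$. Adding the variances of the parcels gives

$$\mathbb E|\hat\zeta(q)|^2\le\frac{\bar n}{L^2},\qquad \mathbb E\|\zeta\|^2\le\bar n,\qquad \mathbb E\|\zeta\|_{-1}^2\le C\bar n\ln L. \tag{9}$$

The last bound uses $\sum_{q\neq0}|q|^{-2}\le CL^2\ln L$.

We shall also use McDiarmid's inequality [10]. Suppose that a function of $M$ independent variables changes by at most $\Delta$ when one variable is altered. Then it exceeds its mean by $t$ with probability at most $\exp(-2t^2/M\Delta^2)$.

### C. Avalanches caused by noise

When $\bar n$ is of order $L$, Eq. (5) allows the avalanches to change a long-wave amplitude by $O(1)$. This is as large as the seed of the instability, so a better estimate is needed.

**Lemma 2.** *Suppose that $\|v\|=O(L^{1/2})$, $\|b\|=o(L^{1/2})$ and $\|\zeta\|_{-1}=O(L^{1/2}\ln L)$. Then the relaxation of $n'$ satisfies $T+\|Sn'-\bar n\|^2=o(L)$.*

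*Proof.* Since $\int Q\,d\tau\le\|v\|^2/2$, there is a time $\tau_1\in[1,\sqrt L]$ with $\tau_1Q(\tau_1)\le\|v\|^2/\ln L$. Let $u$ be the deviation from $\bar n$ at that time, and put $F_e=\int_0^{\tau_1}|f(d_e)|\,d\tau$. We have $|f(d)|^{4/3}\le Cf(d)d$ and $d^4\le C[1+f(d)d]$. Hölder's inequality then gives

$$\|F\|_{4/3}\le C\int_0^{\tau_1}Q^{3/4}d\tau\le C\tau_1^{1/4}L^{3/4},\qquad \|\nabla u\|_4\le C\Big(1+\frac{L}{\tau_1\ln L}\Big)^{1/4}.$$

Writing $u=b+\zeta+(u-v)$ and summing by parts in the last term,

$$\begin{aligned}\|u\|^2&\le\|v\|\|b\|+\|\nabla u\|\|\zeta\|_{-1}+\|\nabla u\|_4\|F\|_{4/3}\\&\le o(L)+CL^{3/4}\ln L+CL(\ln L)^{-1/4}=o(L).\end{aligned}$$

The transport before $\tau_1$ is $\|F\|_1\le CL^{7/8}$. The transport after $\tau_1$ is at most $\|u\|^2/2s$. Finally $\|Sn'-\bar n\|\le\|u\|$. ∎

## IV. RESULTS

### A. Morphology

In this subsection and the next, the initial profile is arbitrary and has maximum $M_0$. Constants depend only on $n_1$ and $s$. Put

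$$H_1=M_0+2\Gamma^{1/4}+\sqrt2\,sR_0 .$$

**Theorem 1.** *For every $L$, every $k$ and every realisation, the heights after $k$ shakes are at most*

$$H_{\max}=H_1+\Gamma^{1/4}(2R_0+1)^2 .$$

*In particular $V\le H_{\max}^3$.*

*Proof.* A column can move only if $R(n)>1$, which requires $n<\Gamma^{1/4}$. Its parcels travel at most $\sqrt2R_0$ lattice steps. In a stable profile they therefore land on sites of height at most $H_1$. The same is true in the first shake, since $M_0\le H_1$.

Such a site receives at most $\Gamma^{1/4}$ from each of at most $(2R_0+1)^2$ columns. Higher sites receive nothing. Relaxation does not raise the maximum, and the result follows by induction. ∎

Any region holding half the grains thus covers at least the fraction $\bar n/2H_{\max}$ of the plate. A single cone with $V\propto L^2$ is possible only in small systems. The reason is that mobile grains come from low ground and cannot reach the top of a tall heap.

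This argument also tolerates later rebounds. Suppose that each site rebounds up to $J$ times before the relaxation, in any order, with a range no larger than $R$ of its current height. A column that starts above $\Gamma^{1/4}$ still never moves, so Theorem 1 holds with the last term of $H_{\max}$ multiplied by $J$.

### B. Average volume of heaplets

The typical height is much lower than $H_{\max}$, and we can bound the rate at which it is reached.

**Theorem 2.** *For all $L$ and $k$,*

$$\mathbb EV_k\le C\Big[M_0^3+\frac1{\bar n}+\Gamma^{3/4}+\min\big\{\Gamma^{3/5}k^{12/5},\ \Gamma^3+\ln^3(k+1)\big\}\Big]. \tag{10}$$

*Proof.* Let $g_j$ be the mass reaching site $j$ by non-zero displacements, so that $n'_j\le n_j+g_j$. A column of height $t$ contributes through the displacement $z$ only if $R(t)\ge|z|$, and then $t\le(\Gamma/|z|)^{1/4}$. By Eq. (6) its mean contribution is at most $C\Gamma^{1/4}|z|^{-9/4}$. Displacements with $|z|\ge r$ therefore contribute at most $C(\Gamma/r)^{1/4}$ in total. In particular $\mathbb Eg_j\le C\Gamma^{1/4}$ at every site.

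Fix a level $H\ge M_0+2\Gamma^{1/4}$. If $n_j>H$, at least one shake has occurred and the profile is stable. Every mobile column is then at distance at least $H/(2\sqrt2s)$ from $j$. Hence $\mathbb Eg_j\le\mu(H)$, where $\mu(H)=C(\Gamma/H)^{1/4}$ in general, and $\mu(H)=0$ if $H\ge H_1$.

Let $U_k=\mathbb E\langle e^{n}\rangle$ after $k$ shakes. Treating sites above and below $H$ separately, Eqs. (4) and (8) give

$$U_{k+1}\le e^{2\mu(H)}U_k+e^{H+C\Gamma^{1/4}} .$$

Since $U_0\le e^H$, we obtain $U_k\le e^B$ with

$$B=H+C\Gamma^{1/4}+2k\mu(H)+\ln(k+1).$$

By Jensen's inequality with weights $n_i/\bar n$, we have $V\le\langle n^4\rangle/\bar n$. We split this average at $n=2B\ge4$, beyond which $n^4e^{-n}$ decreases. This gives

$$\mathbb EV_k\le8B^3+16B^4e^{-B}/\bar n\le8B^3+80/\bar n .$$

The choices $H=M_0+2\Gamma^{1/4}+\Gamma^{1/5}k^{4/5}$ and $H=H_1$ give the two entries of the minimum. ∎

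Since $\Gamma\propto\gamma^2$, the mean volume is $O(\gamma^{3/2}+\gamma^{6/5}k^{12/5})$ for a given initial layer. It is also $O(\gamma^6)$ for all $k\le e^\Gamma$. Neither bound involves $L$.

### C. Critical shaking intensity

We now consider thick layers, which corresponds to making the grains fine in a fixed container. Fix $h,\kappa>0$ and $0<\sigma<1$, and let $L\to\infty$. The initial heights are $D\omega_i$, where $D=hL$ and the $\omega_i$ are independent and uniform on $[1-\sigma,1+\sigma]$. The intensity is chosen so that $R(D)=\kappa L$. Constants may now depend on $h,\kappa,\sigma$ and the fixed model parameters.

We work on the event $|\bar n-D|\le L^{1/4}$, whose probability tends to one. With $w=n-\bar n$, Eq. (3) reads

$$V=\bar n^3\big(1+\|w\|^2/\bar n^2\big)^3. \tag{11}$$

Define the dispersion relation

$$\lambda(x)=5K(x)-4J_0(x),\qquad K(x)=\frac1x\int_0^xJ_0(t)\,dt. \tag{12}$$

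For the mode $q=2\pi m/L$, with $m\in\mathbb Z^2\setminus\{0\}$, put

$$\lambda_m=\lambda(2\pi\kappa|m|),\qquad \lambda_*=\max_m|\lambda_m| .$$

Let $\Lambda$ multiply each mode by $\lambda_m$. Let $\Pi$ project onto the finitely many modes with $|\lambda_m|>1/2$.

**Lemma 3.** *If $n$ is stable and $\|w\|/L$ is sufficiently small, then*

$$\|b-\Lambda w\|\le C\|w\|^{5/4}L^{-1/4}+C(L\|w\|)^{1/4}, \tag{13}$$

$$\|\Pi(b-\Lambda w)\|\le C\|w\|^2/L+CL^{-1/2}. \tag{14}$$

*Proof.* By stability, $|w|\ge\|w\|_\infty/2$ within $\|w\|_\infty/2s$ steps of its extremum. This radius is at most $L/2$, because $w$ has mean zero. Hence

$$\|w\|_\infty\le C(L\|w\|)^{1/2}, \tag{15}$$

and we may assume that all heights lie in $[\bar n/2,3\bar n/2]$.

Put $G_q(t)=t\sum_zP_{R(t)}(z)e^{-iq\cdot z}$. For $q\ne0$,

$$\hat b(q)=\langle G_q(n_j)e^{-iq\cdot j}\rangle. \tag{16}$$

We decompose $n$ into level sets, as in the kinetic formulation of conservation laws [11]. With $\chi_t=\mathbf 1_{n>t}-\mathbf 1_{\bar n>t}$,

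$$\hat w(q)=\int\hat\chi_t(q)\,dt,\qquad \hat b(q)=\int G_q'(t)\hat\chi_t(q)\,dt .$$

Let $I_q(\rho)$ be the angular average of $e^{-iq\cdot z}$ over rounded displacements of length $\rho$. Then $I_q(\rho)=J_0(|q|\rho)+O(|q|)$ and $G_q=(t/R)\int_0^RI_q\,d\rho$. Differentiating, with $p=-tR'/R=4+O(L^{-2})$,

$$G_q'(t)=\frac{1+p}{R}\int_0^RI_q\,d\rho-pI_q(R)=\lambda(|q|R(t))+O(|q|). \tag{17}$$

Both $\lambda$ and $\lambda'$ are $O((1+x)^{-1/2})$. A bounded relative change $\epsilon$ of $x$ therefore changes $\lambda$ by at most $C\min(x^{-1/2},|\epsilon|x^{1/2})\le C|\epsilon|^{1/2}$. Uniformly in $q\in[-\pi,\pi]^2$, this gives

$$|G_q'(t)-\lambda(|q|R(\bar n))|\le C(|t-\bar n|/L)^{1/2}+C|q| .$$

By Parseval's identity and Minkowski's inequality, replacing $G_q'(t)$ by $\lambda(|q|R(\bar n))$ changes $b$ in norm by at most

$$C\int_{|t-\bar n|\le\|w\|_\infty}\Big[(|t-\bar n|/L)^{1/2}\|\chi_t\|+\|\nabla\chi_t\|\Big]dt .$$

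Chebyshev's inequality gives $\|\chi_t\|\le\|w\|/|t-\bar n|$. The first term is therefore at most $C\|w\|(\|w\|_\infty/L)^{1/2}$. Also $\int\|\nabla\chi_t\|^2dt=\|\nabla n\|_1\le2s$. By the Cauchy–Schwarz inequality, the second term is at most $C\|w\|_\infty^{1/2}$.

With Eq. (15) these are the two terms of Eq. (13). Replacing $R(\bar n)$ by $\kappa L$ costs a further $CL^{-3/8}\|w\|$, which their sum dominates.

For each of the finitely many modes in $\Pi$, Eq. (17) gives $|G_q'(t)-\lambda_m|\le C|t-\bar n|/L+CL^{-3/4}$. Inserting this in Eq. (16) bounds the error by $C\|w\|^2/L+CL^{-3/4}\|w\|$, which proves Eq. (14). ∎

At long wavelengths $\lambda\simeq1+7x^2/12$. This is the negative diffusivity familiar from Refs. [5,6]. The behaviour at large $x$ is what fixes the threshold in a finite box.

Let $x_c$ be the largest root of $|\lambda(x)|=1$. Tabulated Bessel values [12] give $\lambda(16.8)\simeq1.03$ and $\lambda(17)\simeq0.95$. The root between these points is the last one, for the following reasons.

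- Between the zero $16.47$ of $J_1$ and the zero $18.07$ of $J_0$, $\lambda$ is positive and has a negative derivative.
- Beyond $18.07$ we have $0<xK(x)<1.2$. Up to the next zero $21.21$ we also have $0\le J_0<0.19$, so $|\lambda|<1$.
- Beyond $21.21$, the bound $|J_0|\le(2/\pi x)^{1/2}$ gives $|\lambda|<0.98$.

Thus $x_c\simeq16.9$. The longest wave in the box has $x=2\pi\kappa=2\pi\gamma^2/\gamma_0^2L$, with $\gamma_0$ evaluated at depth $D$. It follows that $\lambda_*<1$ for all $\gamma$ above

$$\gamma_c=\gamma_0\sqrt{\frac{x_cL}{2\pi}}\simeq1.64\,\gamma_0\sqrt L, \tag{18}$$

and that $\lambda_*>1$ just below this value.

Because $\lambda$ oscillates, there are also stable windows below $\gamma_c$. At $2\pi\kappa=13$, for example, the longest wave has $\lambda\simeq-0.48$ and all other modes have $x>x_c$.

### D. Onset time

Let $w_k$ be the deviation after $k$ shakes. For small fixed $\delta>0$, define $k_0$ as the first $k\ge1$ with $V_k\ge(1+\delta^2)^3\bar n^3$. By Eq. (11) this is the first $k\geq1$ with $\|w_k\|\ge\delta\bar n$.

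**Theorem 3.** *Let $\lambda_*\neq1$. For every sufficiently small $\delta$, the following hold as $L\to\infty$.*

*(a) If $\lambda_*>1$, then*

$$k_0=\frac{\ln L}{\ln\lambda_*}+O_P(1). \tag{19}$$

*Moreover, let $k_1=\lfloor3\ln L/(4\ln\lambda_*)\rfloor$. There is a random amplitude $Z_1$, with $Z_1$ and $1/Z_1$ both $O_P(1)$, such that with probability tending to one*

$$\|w_k\|=Z_1\lambda_*^{k-1}\,[1+O(\delta^{1/4})]\qquad\text{for }k_1\le k\le k_0. \tag{20}$$

*(b) If $\lambda_*<1$, there are $c,C>0$, depending also on $\delta$, such that $\Pr(e^{cN}\le k_0\le e^{CN})\to1$.*

*Proof of (a).* We follow the usual bootstrap from linear to nonlinear instability [13], with Lemmas 2 and 3 controlling the avalanches and the short waves. A subscript $k$ on $b,\zeta,v,T$ refers to the shake that takes $w_k$ to $w_{k+1}$. Let $\Pi_*$ project onto the modes with $|\lambda_m|=\lambda_*$, and put

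$$X_k=\|\Pi w_k\|,\qquad Y_k=\|(1-\Pi)w_k\|,\qquad Z_k=\|\Pi_*w_k\| .$$

*Step 1: the first shake.* Equation (16) holds for any profile. Initially it is a sum of independent terms, with total mean zero and variance at most $L^{-2}\,\mathbb E|G_q(D\omega)|^2$. Summing over $q$ and using Eq. (7),

$$\mathbb E\|b_0\|^2\le CL^2\,\mathbb E\sum_j\pi_i(j)^2\le C\ln L .$$

With Eq. (9), Lemma 2 now gives $\|w_1\|=o_P(\sqrt L)$ and $T_0=o_P(L)$. Equations (5) and (9) then give $\Pi w_1=\Pi b_0+o_P(1)$.

For fixed $m$, $G_q(D\omega)/L$ tends uniformly to $h\omega K(2\pi\kappa|m|\omega^{-4})$. The derivative of this function at $\omega=1$ is $h\lambda_m$, so it is not constant for the modes in $\Pi$. By the central limit theorem, each such $\hat b_0(q)$ has a non-degenerate Gaussian limit. Hence $X_1$, $Z_1$ and $1/Z_1$ are all $O_P(1)$.

*Step 2: the recursion.* Write $\Pi w_{k+1}=\Lambda\Pi w_k+e_k$. For $1\le k<k_0$, Eqs. (5) and (14) give

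$$\|e_k\|\le C\big(\|w_k\|^2/L+L^{-1/2}+\|\Pi\zeta_k\|+T_k/L\big).$$

For each fixed $k$ we have $\|e_k\|=o_P(1)$. Indeed, if $\|w_k\|=o_P(\sqrt L)$, then Eq. (13) gives $\|b_k\|=o_P(\sqrt L)$. Lemma 2 then gives $T_k=o_P(L)$ and $\|w_{k+1}\|=o_P(\sqrt L)$, so the claim follows by induction.

To treat all $k$ together, take a large constant $A$ and consider the event

$$X_1\le A,\qquad Y_1\le\sqrt L,\qquad \|\zeta_k\|^2/L+L\|\Pi\zeta_k\|^2\le Ak^2\ \text{ for all }k\ge1 .$$

By Step 1, Eq. (9) and Markov's inequality, its probability is arbitrarily close to one for large $A$ and $L$. On this event, Eq. (13) and $T_k\le\|v_k\|^2/2s$ give

$$\|e_k\|\le C\|w_k\|^2/L+CAk^2. \tag{21}$$

*Step 3: growth up to $k_1$.* Suppose that $k<k_1$ and that $\|w\|\le L^{4/5}$ up to time $k$. The profile $\bar n+\Pi v_k$ has slopes $o(1)$, so it is stable. Equation (4) then gives $\|w_{k+1}-\Pi v_k\|\le\|(1-\Pi)v_k\|$. Projecting with $1-\Pi$ and using Eq. (13),

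$$Y_{k+1}\le\tfrac23Y_k+CL^{-1/20}X_k+Ck\sqrt{AL}.$$

With $X_k^*=\max_{1\le k'\le k}X_{k'}$, it follows that

$$Y_k\le CL^{-1/20}X_k^*+Ck\sqrt{AL},\qquad \|e_k\|\le CL^{-1/5}X_k^*+CAk^2 .$$

Therefore $X_{k+1}^*\le(\lambda_*+CL^{-1/5})X_k^*+CAk^2$. Since $k_1=O(\ln L)$, this gives $X_k^*\le CA\lambda_*^k\le CAL^{3/4}$. The assumption $\|w\|\le L^{4/5}$ thus propagates up to $k_1$.

Now consider $\sum_{k<k_1}\lambda_*^{-k}\|e_k\|$. Its first $k'$ terms are $o_P(1)$ by Step 2. The rest total at most $CA\big(\sum_{k>k'}k^2\lambda_*^{-k}+k_1L^{-1/5}\big)$. As $k'$ is arbitrary, the whole sum is $o_P(1)$.

The modes in $\Pi-\Pi_*$ have strictly smaller growth factors, and $Y_{k_1}=o_P(\lambda_*^{k_1})$. We conclude that

$$\|w_{k_1}-\Lambda^{k_1-1}\Pi_*w_1\|=o_P(\lambda_*^{k_1}). \tag{22}$$

*Step 4: growth up to $k_0$.* Put $\theta_k=(\|w_k\|/L)^{1/4}$. Suppose that

$$k<k_0,\qquad k\le\ln^2L,\qquad L^{2/3}\le Z_k\le\|w_k\|\le2Z_k .$$

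By Eq. (22) these conditions hold at $k_1$ with probability tending to one. For large $L$, the noise and lattice terms in Eqs. (13) and (21) are then smaller than $\theta_k\|w_k\|$. Since $\|w_{k+1}\|\le\|v_k\|$, we obtain

$$Z_{k+1}\ge\lambda_*(1-C\theta_k)Z_k,\qquad \|w_{k+1}\|\le\lambda_*(1+C\theta_k)\|w_k\|, \tag{23}$$

with $C$ independent of $A$.

For small $\delta$, $Z_k$ grows by at least the factor $\lambda_*^{1/2}$ per shake. Hence $\sum_k\theta_k\le C\delta^{1/4}$, and the ratio $\|w_k\|/Z_k$ stays below $[1+o(1)]e^{C\delta^{1/4}}<2$. The conditions therefore persist until $k_0$, which is $O(\ln L)$.

Multiplying the inequalities (23) and using Eq. (22) gives Eq. (20). Equation (19) follows because $\bar n\simeq hL$.

*Proof of (b).* With probability tending to one, $\|w_1\|<\delta\bar n$. Consider one shake from any stable profile with $\|w\|<\delta\bar n$. We show that onset occurs in this shake with probability between $e^{-CN}$ and $e^{-cN}$. The claim then follows from the Markov property.

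*Upper bound.* For small $\delta$ and large $L$, Eqs. (4) and (13) give

$$\|S(\bar n+b)-\bar n\|\le\|b\|\le\tfrac12(1+\lambda_*)\delta\bar n .$$

The difference $u=Sn'-S(\bar n+b)$ has mean zero and slopes at most $2s$. By Eq. (4),

$$\|u\|^2\le\|u\|_\infty\|u\|_1\le2sL\|\zeta\|_1 .$$

Onset therefore requires $\|\zeta\|_1\ge cL$, whereas $\mathbb E\|\zeta\|_1\le\sqrt{\bar n}$. There are at most $N+L^2\le CL^3$ parcels, and each changes $\|\zeta\|_1$ by at most $2/L^2$. McDiarmid's inequality bounds the probability by $e^{-cL^3}$, and $N\simeq hL^3$.

*Lower bound.* Let $\psi_j=\cos(2\pi j_1/L)$, and let $\bar\psi_i$ be its mean under $\pi_i$. For $0<\epsilon<1/2$, tilt each landing law to

$$\tilde\pi_i(j)=\pi_i(j)\,[1+\epsilon(\psi_j-\bar\psi_i)] .$$

By Eq. (7), $\pi_i$ gives probability at most $C\sqrt r$ to any set of $rL^2$ sites. The variance of $\psi$ under $\pi_i$ is therefore bounded below. So the tilt raises $\langle b\psi\rangle$ by at least $c\epsilon L$, and it leaves $\|b\|\le C(\delta+\epsilon)L$.

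With tilted probability at least $1/2$ we have $\|\zeta\|^2\le2\bar n$. In that case Eq. (5) gives

$$\langle(Sn'-\bar n)\psi\rangle\ge\big[c\epsilon-C\delta-C(\delta+\epsilon)^2-o(1)\big]L .$$

This exceeds $\delta\bar n$ if $\epsilon$ is a large fixed multiple of $\delta$ and $\delta$ is small. Since $\tilde\pi_i\le(1+2\epsilon)\pi_i$, the true probability of onset is at least $\frac12(1+2\epsilon)^{-(N+L^2)}$. ∎

In the unstable case, different runs have onset times within $O(1)$ shakes of each other. The coefficient of $\ln L$ in Eq. (19) diverges as $(\gamma_c-\gamma)^{-1}$ when $\gamma$ approaches $\gamma_c$ from below. Above $\gamma_c$, only a rare fluctuation can start a heap. This matches the change from reproducible to unpredictable onset reported in Ref. [4].

For thin layers we can prove that heaping is suppressed on the same scale $\gamma\propto\sqrt L$.

**Theorem 4.** *Fix $\bar n>0$ and a bound $M_0$ on the initial heights. There are constants $C_1,C_2$ with the following property. If $\Gamma\ge C_1L$, then with probability tending to one, $V_k\le C_2$ for all $k\le\exp(L^{1/15}/4)$.*

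*Proof.* Suppose that $\langle n^{15}\rangle\le A_1$. Equation (7) and Hölder's inequality with exponents $3$ and $3/2$ give

$$\mathbb En'_j\le C\bar n+\frac C\Gamma\sum_i\frac{(1+n_i)^5}{1+|i-j|}\le C\bar n+C(1+A_1)^{1/3}\frac L\Gamma .$$

Put $\mu_0=C\bar n+1$, $A_0=15!\,e^{2\mu_0}$ and $A_1=\max(A_0+1,M_0^{15})$. Choose $C_1$ so that the last term above is at most one.

By Eq. (8), $\mathbb E\langle n'^{15}\rangle\le A_0$. The same equation shows that some height exceeds $t_0=L^{1/15}$ with probability at most $L^2e^{2\mu_0-t_0}$.

Each of the $O(L^2)$ parcels changes $\langle\min(n',t_0)^{15}\rangle$ by at most $30t_0^{14}/L^2$. By McDiarmid's inequality, this average exceeds $A_0+1$ with probability at most $\exp(-cL^{2/15})$.

Relaxation does not raise the moment. For large $L$, the condition $\langle n^{15}\rangle\le A_1$ therefore fails with probability at most $e^{-t_0/2}$ per shake. While it holds, $V\le\langle n^4\rangle/\bar n\le A_1^{4/15}/\bar n$. ∎

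### E. Growth exponents

Equations (11) and (20) show that the excess $V_k/\bar n^3-1$ grows in proportion to $\lambda_*^{2k}/L^2$ as onset is approached. The early growth of a thick layer is therefore exponential.

A log–log plot nevertheless has a slope at onset,

$$z_{\rm eff}=\frac{\ln(V_{k_0}/V_{k_0-1})}{\ln[k_0/(k_0-1)]}.$$

By Eq. (20), the numerator lies between $c\delta^2$ and $C\delta^2$ with probability tending to one. Hence

$$c\,\delta^2k_0\le z_{\rm eff}\le C\,\delta^2k_0. \tag{24}$$

At fixed $\kappa$, the apparent exponent is thus of the order of the delay, and it grows as $\ln L$. This suggests why $z$ and $k_0$ rise together in Ref. [4].

Steep slopes over a short interval are compatible with Theorem 2. At any depth, however, $\mathbb EV_k$ stays below an envelope with the $\gamma$-independent exponent $12/5$. By Theorem 1, no positive exponent survives at long times, even if $L\to\infty$ is taken first.

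## V. CONCLUSION

We have obtained proved results for each stage of heaping in the one-hop Goh–Jacobs model. In thick layers the onset time is $\ln L/\ln\lambda_*+O(1)$ when the flat state is unstable, and exponential in the number of grains when it is stable. The critical intensity is $\gamma_c\simeq1.64\,\gamma_0\sqrt L$. Growth begins exponentially, and at any depth the mean volume is bounded by a multiple of $k^{12/5}$. The saturated height has a ceiling that does not depend on the system size.

Some questions remain open. We have not shown that the upper bounds of Theorem 2 are attained, or described the shape of the late heaps. For thin layers we have proved suppression at high intensity but not instability at lower intensity. Only Theorem 1 has been extended to later rebounds. We make no numerical comparison with $\gamma_c\simeq14$, since Ref. [4] does not state the box size and depth used. Repeating those simulations at several values of $L$ would test Eq. (18), the stable windows and the ceiling directly.
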